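\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\dS}{S_{\mathrm{dS}}}
\newcommand{\SN}{S_{\mathrm{N}}}
\begin{document}

\title{SHARP BOUNDS ON THE PROBABILITY FOR PRIMORDIAL BLACK HOLES IN ANY DIMENSION}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the semiclassical creation of a $D$-dimensional universe, $D\ge4$, in Einstein gravity with any number of scalar fields and an arbitrary positive potential. Assuming no symmetry and no particular topology, we prove that the Hartle--Hawking probability of a regular real instanton obeys $\ln P\le \dS(\bar V)$. Here $\dS(\bar V)$ is the de Sitter entropy at the mean value of the potential on the instanton, and equality holds only for the round sphere. If the universe is created with black holes, the bound drops by a fraction that depends only on $D$. For warped products over a surface in any dimension, and for all one-field instantons on $S^2\times S^2$, the sharp bound is the Nariai entropy at the least value taken by the potential. The first two results follow from versions of Bishop's theorem and of the volume sphere theorem in which the smallest Ricci eigenvalue enters through its average rather than its minimum.

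\medskip
PACS number(s) : 04.60.-m, 04.70.Dy, 98.80.Qc
\end{abstract}

\section{INTRODUCTION :}

Black holes may have been present from the moment the universe was created. In the no-boundary proposal \cite{HH} the likelihood of this is governed by the Euclidean action. A real saddle point is a compact Riemannian solution $M_+$ whose boundary $\Sigma$, the initial space, has vanishing momenta \cite{GH}. Reflection in $\Sigma$ gives a closed solution $M$, and to leading order the probability measure is
\begin{equation}\label{P}
P=e^{-2I[M_+]}=e^{-I[M]} .
\end{equation}
Bousso and Hawking \cite{BH} compared $\Sigma=S^3$ with $\Sigma=S^1\times S^2$, which contains a pair of black holes, treating the inflaton potential as an effective cosmological constant. Paul \cite{Paul} made the comparison in $D$ dimensions with a true cosmological constant. He found the Nariai instanton $S^2\times S^{D-2}$ to be less probable than the de Sitter instanton $S^D$. Later work has treated charged black holes in $D$ dimensions \cite{DL}, constrained instantons of arbitrary mass \cite{MSV}, and scalar bounces with $O(3)\times O(2)$ symmetry \cite{MW}. All of these calculations start from a symmetric ansatz.

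For a true cosmological constant no ansatz is needed. The action is then proportional to the volume, so the sphere dominates by Bishop's theorem \cite{GH}. This argument is lost when the cosmological constant comes from a scalar potential $V$. In that case $\ln P$ is proportional to $\int V$, and a bound on the volume does not control the contribution of thin regions, such as domain walls, where $V$ is very large. The same is true of the spectral Bishop theorem of Antonelli and Xu \cite{AX}. For a closed $n$-manifold with $\Ric\ge\rho g$, it bounds the volume in terms of the lowest eigenvalue of $-\frac{n-1}{n-2}\Delta+\rho$. That eigenvalue lies below the mean of $\rho$, and it is the mean which enters the action.

In this paper we show that for $\rho\ge0$ Bishop's inequality holds with the mean of $\rho$ itself. It follows that no instanton with positive potential is more probable than de Sitter space with the same mean vacuum energy. We then show that every instanton with black holes falls short of this bound by a fixed fraction of the de Sitter entropy, whatever the potential. For two classes of inhomogeneous instantons, one of which contains the ansatz of \cite{BH,Paul}, we find the sharp fraction.

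The comparison along geodesics that we use is due to Wylie and Yeroshkin \cite{WY}. We apply it after a conformal change of the kind used by Shen and Ye \cite{SY}, with the weights found in \cite{AX}. Hong and Wang \cite{HW} have developed such a radial comparison under spectral Ricci bounds. Our new step is to obtain the conformal factor from an equation, nonlinear for $n>4$, whose integral bounds $\int\rho$.

In sec.~2 we estimate the action of instantons with and without black holes. In sec.~3 we collect the resulting bounds on the probability, and in sec.~4 we discuss their sharpness and their limits.

\section{INSTANTONS WITH AND WITHOUT BLACK HOLES AND THEIR ACTION :}

We take $D\ge4$, set Newton's constant to one, and consider
\begin{equation}\label{action}
I=-\frac1{16\pi}\int_M\Big[R-G_{AB}(\phi)\,\nabla\phi^A\!\cdot\!\nabla\phi^B-2V(\phi)\Big]-\frac1{8\pi}\int_{\partial M}K .
\end{equation}
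The field-space metric $G_{AB}$ is positive definite, and $G_{AB}$ and $V$ are smooth. The theory of \cite{Paul} has no fields and $V=\Lambda$. By an \emph{instanton} we mean a smooth, closed, connected Riemannian solution on which $V>0$. We write $|M|$ for its volume, $\langle f\rangle_E$ for the mean of $f$ over a set $E$, and
\[
\bar V=\langle V\rangle_M,\qquad V_0=\min_M V .
\]
The volume of the unit sphere $S^k$ is $\Omega_k$.

The Einstein equations are
\begin{equation}\label{einstein}
R_{\mu\nu}=G_{AB}\,\partial_\mu\phi^A\partial_\nu\phi^B+\rho\,g_{\mu\nu},\qquad \rho=\frac{2V}{D-2}.
\end{equation}
Substituting their trace in (\ref{action}), we find that every instanton satisfies
\begin{equation}\label{onshell}
\Ric\ge\rho\,g,\qquad -I=\frac1{8\pi}\int_M\rho .
\end{equation}
For $V=\Lambda$, the values of $-I$ on $S^D$ and on $S^2\times S^{D-2}$ are the de Sitter and Nariai entropies
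\begin{align}
\dS(\Lambda)&=\frac{\Omega_{D-2}}4\left[\frac{(D-1)(D-2)}{2\Lambda}\right]^{\frac{D-2}2},\label{SdS}\\
\SN(\Lambda)&=\frac{\Omega_{D-2}}2\left[\frac{(D-2)(D-3)}{2\Lambda}\right]^{\frac{D-2}2},\label{SN}
\end{align}
where we used $(D-1)\Omega_D=2\pi\Omega_{D-2}$. At $D=4$ these are the values $3\pi/\Lambda$ and $2\pi/\Lambda$ of \cite{BH}. The numerical prefactors printed in eqs.~(16) and (17) of \cite{Paul} differ from them.

\bigskip
{\large (A) Arbitrary topology, the de Sitter bound :}
\medskip

We denote the dimension here by $n$, since we shall need both $n=D$ and $n=D-2$.

\medskip\noindent
{\bf Proposition 1.} {\it Let $(M,g)$ be closed and connected, of dimension $n\ge3$. Suppose that $\Ric\ge\rho g$, where $\rho\ge0$ is smooth and has mean $\bar\rho>0$. Then
\begin{equation}\label{mean}
\int_M\rho\ \le\ (n-1)\,\Omega_n^{2/n}\,|M|^{1-2/n},
\end{equation}
or equivalently
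\[
\Theta:=\Big(\frac{\bar\rho}{n-1}\Big)^{n/2}\frac{|M|}{\Omega_n}\le1 .
\]
Equality holds if and only if $M$ is a round sphere and $\Ric=\rho g$.}

\medskip\noindent
{\it Proof.} Put
\[
\gamma=\frac{n-1}{n-2},\qquad \alpha=\frac2{n-2}=2\gamma-2,\qquad L=-\gamma\Delta+\rho .
\]

{\it The conformal factor.} There are a smooth function $u$ and a constant $H>0$ such that
\begin{equation}\label{u}
-\gamma\Delta u+\rho u=(n-1)H^2u^{\alpha-1},\qquad \min_M u=1 .
\end{equation}
To see this, note that the lowest eigenvalue of $L$ is positive, and let $u_1>0$ be its eigenfunction. For $n=3$ we have $\alpha-1=1$ and take a multiple of $u_1$. For $n\ge4$ we have $\alpha-1\le0$. For small $\epsilon$, the functions $\epsilon u_1$ and $u_1/\epsilon$ are then a subsolution and a supersolution of $Lu=u^{\alpha-1}$. A smooth positive solution lies between them, and dividing it by its minimum gives (\ref{u}).

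Let $\hat g=u^{2\gamma}g$ and $w=\ln u$. Since $(n-2)\gamma=n-1$, the formulae for a conformal change read
\begin{align*}
\widehat{\Ric}&=\Ric-(n-1)\big(\nabla^2w-\gamma\,dw\otimes dw\big)-\gamma\big(\Delta w+(n-1)|\nabla w|^2\big)g,\\
u^{-1}\hat\nabla^2u&=\nabla^2w+(1-2\gamma)\,dw\otimes dw+\gamma|\nabla w|^2g .
\end{align*}
Using $(n-1)(1-\gamma)=-\gamma$ and then (\ref{u}), we obtain
\begin{align}
\widehat{\Ric}+(n-1)\frac{\hat\nabla^2u}{u}&=\Ric-\gamma\,(\Delta w)\,g-\gamma\,dw\otimes dw\nonumber\\
&\ge\Big(\rho-\gamma\frac{\Delta u}u\Big)g=(n-1)H^2u^{-4}\,\hat g .\label{curv}
\end{align}

{\it Comparison along geodesics.} Take polar coordinates $(t,\omega)$ for $\hat g$ about any point $p$, with $t$ less than the cut distance in the direction $\omega\in S^{n-1}$. Write the volume element of $\hat g$ as $j^{n-1}dt\,d\omega$. Then $j=0$ and $j_t=1$ at $t=0$, and the Raychaudhuri inequality is
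\[
(n-1)\,j_{tt}\le-\widehat{\Ric}(\partial_t,\partial_t)\,j .
\]
Following \cite{WY}, define $y=j/u$ and $s=\int_0^tu^{-2}dt$ along each geodesic. Then $y_s=uj_t-ju_t$, and (\ref{curv}) gives
\[
y_{ss}=u^4\Big(\frac{j_{tt}}j-\frac{u_{tt}}u\Big)y\le-H^2y,\qquad y(0)=0,\quad y_s(0)=u(p).
\]
As $y>0$ before the cut point, Sturm comparison yields there
\begin{equation}\label{sturm}
s<\frac\pi H,\qquad y\le u(p)\,\frac{\sin Hs}{H}.
\end{equation}
Because $\alpha-n\gamma+n-1=-2$, the measure $d\mu=u^\alpha\,d\mathrm{vol}_g$ is
\begin{equation}\label{mu}
d\mu=u^{-2}y^{n-1}\,dt\,d\omega=y^{n-1}\,ds\,d\omega .
\end{equation}
We now choose $p$ with $u(p)=1$ and integrate, which gives
\begin{equation}\label{weighted}
\mu(M)=\int_Mu^\alpha\le\Omega_nH^{-n}.
\end{equation}

{\it The integral of $\rho$.} We have $\rho\ge0$, $u\ge1$ and $\alpha-1<2\alpha/n$. Integrating (\ref{u}) and applying H\"older's inequality, we get
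\begin{align}
\int_M\rho\le\int_M\rho u&=(n-1)H^2\int_Mu^{\alpha-1}\nonumber\\
&\le(n-1)H^2\int_Mu^{2\alpha/n}\le(n-1)H^2\mu(M)^{2/n}|M|^{1-2/n}.\label{chain}
\end{align}
Together with (\ref{weighted}) this is (\ref{mean}).

Equality in (\ref{chain}) requires $u\equiv1$. Then $\rho$ is constant by (\ref{u}), and the equality case of Bishop's theorem applies. The converse is immediate. \hfill$\square$

\medskip
Inequality (\ref{mean}) extends to continuous $\rho>0$ by approximation from below. It also holds for $n=2$, by the Gauss--Bonnet theorem.

\bigskip
{\large (B) Topologies with black holes :}
\medskip

A space with $k\ge1$ pairs of black holes is a connected sum $\Sigma$ of $k$ copies of $S^1\times S^{D-2}$, so $H_1(\Sigma)\ne0$. Its instanton $M=M_+\cup_\Sigma M_-$ cannot be a sphere. Indeed, $M_\pm$ are retracts of $M$, so for a sphere both outer terms would vanish in the Mayer--Vietoris sequence
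\[
H_2(M)\to H_1(\Sigma)\to H_1(M_+)\oplus H_1(M_-).
\]
We show that $\Theta$ then stays away from one. For constant $\rho$ this is the volume sphere theorem of Perelman \cite{Per} and of Cheeger and Colding \cite{CC}. The use of cosines of distance functions in the proof goes back to Colding \cite{Col}.

\medskip\noindent
{\bf Proposition 2.} {\it For each $n\ge4$ there is $\delta_n>0$ such that, in the setting of Proposition 1, $\Theta>1-\delta_n$ implies that $M$ is diffeomorphic to $S^n$.}

\medskip
Besides Bishop--Gromov comparison and Gromov's compactness theorem, we use two published results.

(a) On a complete noncompact manifold with $\Ric\ge0$, a subharmonic function $f\ge0$ satisfies $f(q)^a\le C\langle f^a\rangle_{B(q,r)}$ for $0<a\le2$. The constant depends only on $a$ and the dimension \cite{LS}.

(b) Suppose that closed $n$-manifolds with a common lower Ricci bound converge, in the Gromov--Hausdorff sense, to a smooth closed Riemannian $n$-manifold. Then all but finitely many are diffeomorphic to it \cite[Theorem A.1.12]{CC}.

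\medskip\noindent
{\it Proof.} Take any sequence of such manifolds with $\Theta\to1$. It suffices to show that a subsequence consists of spheres. We omit the index, and $o(1)$ refers to this sequence.

Rescale each metric so that $H=1$. As $\alpha\le1$, the first line of (\ref{chain}) gives $\bar\rho\le n-1$. Hence $\Theta\,\Omega_n\le|M|\le\mu(M)\le\Omega_n$, and so
\begin{equation}\label{near}
\mu(M)\to\Omega_n,\qquad \langle u^\alpha-1\rangle_M\to0 .
\end{equation}

{\it Step 1: $u\to1$ uniformly.} Balls and means in this step refer to $g$. Put $z=u-1\ge0$. For each $\epsilon>0$ we have $z^\alpha\le\epsilon+C_\epsilon(u^\alpha-1)$, so $\langle z^\alpha\rangle_M\to0$.

If $x'\in B(x,5)$, then $|B(x',5)|\le|B(x,10)|\le2^n|B(x,5)|$. By Fubini's theorem, the mean over $x$ of $\langle z^\alpha\rangle_{B(x,5)}$ is therefore at most $2^n\langle z^\alpha\rangle_M$. We can thus choose $x$ so that $\langle z^\alpha\rangle_{B(x,5)}\to0$.

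Equation (\ref{u}) gives $\Delta z\ge-(n-2)$. For $0<r\le1$, the function
\[
(z+r^2)\exp\big(\sqrt{n-2}\;\tau/r\big)
\]
is consequently subharmonic on $M\times\mathbb R$, where $\tau$ is the coordinate on $\mathbb R$. Apply (a) with $a=\alpha$ to the ball of radius $r$ about $(q,0)$, where $q\in B(x,4)$. Since $B(q,r)\subset B(x,5)\subset B(q,9)$, volume comparison gives
\[
z(q)^\alpha\le C_n\big(\langle z^\alpha\rangle_{B(q,r)}+r^{2\alpha}\big)
\le C_n\big((9/r)^n\langle z^\alpha\rangle_{B(x,5)}+r^{2\alpha}\big).
\]
Passing to the limit along the sequence and then letting $r\to0$, we find that $z\to0$ uniformly on $B(x,4)$.

Along a minimizing $\hat g$-geodesic from $x$, $ds$ is $u^{\gamma-2}$ times the element of $g$-length. If the geodesic left $B(x,4)$, it would reach $s\ge4-o(1)>\pi$, contrary to (\ref{sturm}). So eventually $M=B(x,4)$, and $\max_Mu\to1$.

\smallskip
{\it Step 2: the cosine of the distance.} Let $\ell(p,q)=\ell_p(q)$ be the $\hat g$-distance. Gradients and exponential maps in this step refer to $\hat g$. By Step 1 and (\ref{sturm}), we have $s=t+o(1)$ and $\ell\le\pi+o(1)$.

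Let $J_p(t,\omega)$ be the density of $\mu$ with respect to $dt\,d\omega$ in polar coordinates about $p$, extended by zero to $[0,4]\times S^{n-1}$. Let $J_0=\sin^{n-1}t$ for $t\le\pi$, and $J_0=0$ otherwise. Equations (\ref{sturm}) and (\ref{mu}) give $J_p\le J_0+o(1)$. By (\ref{near}), the integrals of $J_p$ and $J_0$ differ by $o(1)$. Therefore
\begin{equation}\label{L1}
\sup_p\iint|J_p-J_0|\,dt\,d\omega\to0 .
\end{equation}

Let $f$ be a function whose supremum norm and Lipschitz constant are bounded along the sequence. Its mean $m(t)$ over the points $\exp_p(t\omega)$, $\omega\in S^{n-1}$, obeys the same bounds, and $m(0)=f(p)$. Define the symmetric form
\[
{\cal E}(f_1,f_2)=\int_M\big(\nabla f_1\cdot\nabla f_2-nf_1f_2\big)\,d\mu .
\]
For each fixed $\eta\in C^1[0,4]$, (\ref{L1}) gives, uniformly in $p$ and $f$,
\begin{align}
\int_Mf\,\eta(\ell_p)\,d\mu&=\Omega_{n-1}\int_0^\pi m\,\eta\,\sin^{n-1}t\;dt+o(1),\label{polar1}\\
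{\cal E}\big(f,\eta(\ell_p)\big)&=\Omega_{n-1}\int_0^\pi(m'\eta'-n\,m\,\eta)\sin^{n-1}t\;dt+o(1).\label{polar2}
\end{align}
For $\eta=\cos$, the last integrand is $-(m\sin^nt)'$, whose integral vanishes. Thus ${\cal E}(f,\cos\ell_q)\to0$ for all such $f$ and all $q$. In particular, ${\cal E}(\eta(\ell_p),\cos\ell_q)\to0$ for every $\eta$.

Now take any points $p,q$ in each manifold, and use (\ref{polar2}) about $p$ with $f=\cos\ell_q$. Every subsequential limit of $m$ is a Lipschitz weak solution of
\[
(m'\sin^{n-1}t)'+n\,m\sin^{n-1}t=0\qquad\hbox{on }(0,\pi).
\]
One solution is $\cos t$, and any independent solution diverges like $t^{2-n}$ at $t=0$. Hence $m(t)=\cos\ell(p,q)\cos t+o(1)$. Substituting in (\ref{polar1}), we obtain, uniformly in $p$ and $q$,
\begin{equation}\label{gram}
\int_M\cos\ell_p\,\cos\ell_q\;d\mu=\frac{\Omega_n}{n+1}\cos\ell(p,q)+o(1).
\end{equation}

\smallskip
{\it Step 3: the limit space.} A subsequence of the $(M,g)$ converges to a compact geodesic space $(X,\ell)$ of diameter at most $\pi$. By Step 1, the $(M,\hat g)$ have the same limit. By (\ref{gram}), the kernel $\cos\ell$ is positive semidefinite on $X$. So $X$ can be identified with a set of unit vectors in a Hilbert space, with $\ell(p,q)$ the angle between $p$ and $q$.

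By (\ref{L1}), every point of $X$ has a point at distance $\pi$, so $X=-X$. Being geodesic, $X$ also contains the shorter great circle arc between any two of its points that are not antipodal. It therefore contains the whole great circle through them, and so it is the unit sphere of a linear subspace. This subspace is finite dimensional because $X$ is compact.

Finally, by (\ref{L1}), a limit of the measures $\mu$ gives each ball in $X$ the volume of a ball of the same radius in $S^n$. So $X$ has dimension $n$ and is the unit sphere $S^n$. Result (b) completes the proof. \hfill$\square$

\bigskip
{\large (C) Topology $S^2\times S^{D-2}$, the Nariai bound :}
\medskip

We next determine the sharp constant in two cases.

\medskip
{\it (i) Warped products.} Let $d=D-2$, and consider an instanton of the form
\begin{equation}\label{warped}
M={\cal B}\times F,\qquad g=g_{\cal B}+b^2g_F .
\end{equation}
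Here $\cal B$ is any closed surface, $F$ is any closed $d$-manifold, both metrics are arbitrary, and $b>0$ is a function on $\cal B$. The scalar fields may depend on all the coordinates. The ansatz of \cite{BH,Paul} is the special case $g_{\cal B}=d\tau^2+a(\tau)^2dx^2$, $b=b(\tau)$, with $F$ a round sphere.

Put $\rho_0=2V_0/d$. Let $K_{\cal B}$ and $A$ be the Gauss curvature and area of $\cal B$, and let $\sigma(\xi)$ be the smallest Ricci eigenvalue of $g_F$ at $\xi\in F$. The components of $\Ric\ge\rho g$ along $\cal B$ and along $F$ give
\begin{equation}\label{comp}
K_{\cal B}\,g_{\cal B}-\frac db\,\nabla^2b\ge\rho\,g_{\cal B},\qquad
\sigma-b\,\Delta b-(d-1)|\nabla b|^2\ge\rho\,b^2 ,
\end{equation}
with derivatives taken on $\cal B$. Integrating half the trace of the first inequality, we obtain
\begin{equation}\label{area}
\rho_0A+\frac d2\int_{\cal B}\frac{|\nabla b|^2}{b^2}\le\int_{\cal B}K_{\cal B}\le4\pi .
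\end{equation}
When the second is multiplied by $b^{d-2}$, its derivative terms become the divergence $-\nabla\cdot(b^{d-1}\nabla b)$. Hence, for every $\xi\in F$,
\begin{equation}\label{fibre}
\int_{\cal B}\rho(\cdot,\xi)\,b^d\le\sigma(\xi)\,Y,\qquad Y:=\int_{\cal B}b^{d-2}.
\end{equation}

In particular $\sigma>0$, and we rescale $g_F$ and $b$ so that $\min\sigma=d-1$. At the minimum, (\ref{fibre}) gives $\rho_0\int b^d\le(d-1)Y$. Combining this with H\"older's inequality $Y\le A^{2/d}(\int b^d)^{1-2/d}$ and with (\ref{area}), we find
\[
Y\le A\Big(\frac{d-1}{\rho_0}\Big)^{\frac{d-2}2}\le\frac{4\pi}{\rho_0}\Big(\frac{d-1}{\rho_0}\Big)^{\frac{d-2}2}.
\]
Bishop's theorem gives $|F|\le\Omega_d$, so (\ref{mean}) applied to $F$ gives $\int_F\sigma\le(d-1)\Omega_d$. Integration of (\ref{fibre}) over $F$ now yields
\begin{equation}\label{N1}
-I\le\frac Y{8\pi}\int_F\sigma\le\frac{\Omega_d}2\Big(\frac{d-1}{\rho_0}\Big)^{d/2}=\SN(V_0).
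\end{equation}

If equality holds, then $\rho_0A=4\pi$. By (\ref{area}) and (\ref{comp}), $b$ is then constant and $K_{\cal B}=\rho=\rho_0$. The fibre $(F,b^2g_F)$ saturates Bishop's inequality and so is round. Equation (\ref{einstein}) then makes the fields constant, and $M$ is the Nariai instanton.

\medskip
{\it (ii) Four dimensions without an ansatz.} Let $D=4$ and $M=S^2\times S^2$, with an arbitrary metric and one canonically normalized field. Then $\Delta\phi=V'(\phi)$ and $\Ric=d\phi\otimes d\phi+Vg$.

We first derive a gradient bound of Modica's type \cite{Mod,FV}. Suppose that $Q=|\nabla\phi|^2-2V$ has its maximum at a point where $\nabla\phi\ne0$. There, $\nabla Q=0$ shows that $V'$ is an eigenvalue of $\nabla^2\phi$. Bochner's formula then gives
\[
\tfrac12\Delta Q=|\nabla^2\phi|^2-V'^2+\Ric(\nabla\phi,\nabla\phi)>0 ,
\]
which is impossible at a maximum. So $\nabla\phi=0$ at the maximum, and everywhere
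\begin{equation}\label{modica}
2V-|\nabla\phi|^2\ge2V_0 .
\end{equation}
The scalar curvature is $R=4V+|\nabla\phi|^2$, and the trace-free Ricci tensor $Z$ has $|Z|^2=\frac34|\nabla\phi|^4$. Therefore
\begin{equation}\label{sigma2}
\frac{R^2}{24}-\frac{|Z|^2}2=\frac13\big(2V-|\nabla\phi|^2\big)\big(V+|\nabla\phi|^2\big)\ge\frac{2V_0}3\big(V+|\nabla\phi|^2\big).
\end{equation}

The Gauss--Bonnet and signature formulae combine to give
\[
4\pi^2(2\chi+3\,\mathrm{sign})=\int_M\Big(2|W^+|^2+\frac{R^2}{24}-\frac{|Z|^2}2\Big),
\]
where $W^+$ is the self-dual Weyl curvature. Gursky \cite{Gur} proved that a closed oriented four-manifold with $b_2^+>0$ and nonnegative Yamabe constant satisfies
\[
\int_M|W^+|^2\ge\frac{4\pi^2}3\,(2\chi+3\,\mathrm{sign}).
\]
In our case $R>0$, $b_2^+=1$ and $2\chi+3\,\mathrm{sign}=8$. The integral of the left side of (\ref{sigma2}) is thus at most $32\pi^2/3$, and
\begin{equation}\label{N2}
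-I=\frac1{8\pi}\int_MV\le\frac{2\pi}{V_0}-\frac1{8\pi}\int_M|\nabla\phi|^2 .
\end{equation}
The first term on the right is $\SN(V_0)$.

\section{BOUNDS ON THE PROBABILITY FOR BLACK HOLE CREATION :}

We can now compare the probabilities. By (\ref{P}) and (\ref{onshell}), $\ln P=\bar\rho\,|M|/8\pi$. The entropy $\dS(\bar V)$ is the same expression for the round sphere with $\Ric=\bar\rho g$, so
\[
\ln P=\Theta\,\dS(\bar V).
\]
Propositions 1 and 2 and eqs.~(\ref{N1}) and (\ref{N2}) therefore give the following.

\medskip\noindent
{\bf Theorem.} {\it Let $D\ge4$, and let $M$ be any instanton of the theory (\ref{action}).
\begin{enumerate}
\item Whatever its topology,
\begin{equation}\label{T1}
\ln P\le\dS(\bar V),
\end{equation}
with equality if and only if $M$ is a round sphere and the fields are constant.
\item If $M$ is not diffeomorphic to $S^D$, and in particular if it creates one or more pairs of black holes, then
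\begin{equation}\label{T2}
\ln P\le(1-\delta_D)\,\dS(\bar V).
\end{equation}
The constant $\delta_D>0$ depends only on $D$, and not on the potential, the field-space metric or the number of fields.
\item If $M$ is a warped product (\ref{warped}), or if $M=S^2\times S^2$ and there is one scalar field, then
\begin{equation}\label{T3}
\ln P\le\SN(V_0)=2\Big(\frac{D-3}{D-1}\Big)^{\frac{D-2}2}\dS(V_0).
\end{equation}
The Nariai instanton attains this bound, and the inequality is strict whenever the fields are not constant.
\end{enumerate}}

\medskip
The coefficient in (\ref{T3}) is $2/3$ at $D=4$. It is less than $2/e$ for every $D$, because $\ln\frac{D-1}{D-3}>\frac2{D-2}$, and it tends to $2/e$ at large $D$.

Suppose that the potential has a positive global minimum $V_*$, and let $P_*=\exp\dS(V_*)$ be the probability measure of the corresponding de Sitter universe. Since $\dS(\Lambda)$ is proportional to $\Lambda^{-(D-2)/2}$, this universe is the most probable one. Every instanton with black holes satisfies
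\begin{equation}
\frac P{P_*}\le\exp\left\{-\left[1-(1-\delta_D)\Big(\frac{V_*}{\bar V}\Big)^{\frac{D-2}2}\right]\dS(V_*)\right\}\le e^{-\delta_D\dS(V_*)} .
\end{equation}
For the instantons in part 3 we have, in every dimension,
\begin{equation}
\frac P{P_*}<\exp\Big[-\Big(1-\frac2e\Big)\dS(V_*)\Big].
\end{equation}
The comparison made in \cite{Paul} is that between the equality cases of (\ref{T1}) and (\ref{T3}) for a constant potential.

\section{DISCUSSION :}

We have shown that the suppression of primordial black holes depends neither on a symmetric ansatz nor on replacing the inflaton by a cosmological constant. No positive potential, however high its barriers, and no arrangement of walls or bubbles lets an instanton with black holes approach the de Sitter bound.

The bound (\ref{T1}) needs the full strength of Proposition 1 for positive $\rho$. Given a closed manifold and a smooth $\rho$ with $\Ric>\rho g$, take the manifold itself as field space, with $G=\Ric-\rho g$ and $V=(D-2)\rho/2$, and let $\phi$ be the identity. Then (\ref{einstein}) holds. The scalar equations follow from the Bianchi identity, because $d\phi$ is invertible.

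This construction also shows that (\ref{T1}) cannot be improved in two natural ways. First, $\bar V$ cannot be replaced by $\langle V^q\rangle_M^{1/q}$ for any $q>1$, even at the cost of a constant factor. Join two equal spherical caps, each smaller than a hemisphere, and round off the edge over a width $\epsilon$. This gives a metric $d\tau^2+a^2d\Omega^2$ with $\ddot a\le-a$ and $|\dot a|\le1$, for which we may take $\rho=-\ddot a/2a$. As $\epsilon\to0$, both $|M|$ and $\int\rho$ have positive limits, while $\int\rho^q\ge c\,\epsilon^{1-q}$ diverges.

Second, the condition $V>0$ cannot be weakened to $\bar V>0$. Join $N$ unit spheres by necks of size $\epsilon$. The necks have curvature $O(\epsilon^{-2})$ and volume $O(\epsilon^D)$. So $\rho$ can be chosen with $\bar\rho\to D-1$, and then $\Theta\to N$.

Our results concern the leading exponent for smooth real saddle points. They do not cover complex or conically singular saddles, or one-loop factors. The constant $\delta_D$ comes from a compactness argument and is not explicit. The Nariai value is not the bound for every non-spherical topology, since $\mathbb{CP}^2$ has $\Theta=3/4$. We do not know whether (\ref{T3}) holds for every instanton with initial space $S^1\times S^{D-2}$.

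\end{document}
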